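\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Cox}{\hfill$\Box$\par\bigskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Global synchronization of discrete mean-field rotators\\ for arbitrary discretizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

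\begin{abstract}
Jahnel and K\"ulske introduced a non-reversible jump dynamics for $N$ mean-field rotators with $q$ states. For $\beta>2$ and $\beta\sin^2(\pi/q)<1$ they showed that its limiting flow has a periodic orbit which attracts all profiles of sufficiently low free energy. We prove that the particle system synchronizes for all $q\ge3$, all $\beta>2$ and all initial profiles. This includes the non-Gibbsian regime, where the limiting vector field is not everywhere defined.

We determine the worst-case expected synchronization time up to a bounded error. It is an explicit multiple of $\log N$ below a threshold $\beta_q$, and it is bounded from $\beta_q$ on. We also find the exact basin of attraction for the limiting flow, and the total-variation mixing profile on the time scale $N$.
\end{abstract}

\section{Introduction}

Discrete spins can inherit a continuous symmetry breaking from planar rotators, and a suitable jump dynamics can then turn the resulting phases into each other periodically in time. This mechanism was proposed by Maes and Shlosman \cite{MS}. Jahnel and K\"ulske realized it on the lattice \cite{JKlat}, using the discretizations of \cite{EKO}, and then in mean field \cite{JK}. The mean-field model is the subject of this paper.

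The analysis in \cite{JK} goes through an ODE for the empirical distribution, or profile, of the spins. Under the fineness condition $\beta\sin^2(\pi/q)<1$ this ODE is well defined, and for $\beta>2$ the discretized Gibbs measures form a periodic orbit. By \cite[Theorem 1.8]{JK}, the orbit attracts every profile whose free energy is below that of the equidistribution. Some fineness is needed for this approach. For coarse discretizations the model is non-Gibbsian, and the jump rates have no continuous limit \cite[Section 2.2]{JK}. Whether the particles synchronize in that regime is not decided in \cite{JK}, and the mixing time is explicitly left aside.

More is known for continuous rotators driven by Brownian noise. Giacomin, Pakdaman and Pellegrin \cite{GPP} describe the global dynamics of the limiting PDE. Bertini, Giacomin and Poquet \cite{BGP} prove that the phase diffuses on the time scale $N$, and Becker and Menegaki \cite{BM} study the spectral gap. See \cite{Ba} for recent work on general interactions. These models are reversible, and their mean-field drift depends smoothly on the empirical measure. Neither property is available for coarsely discretized rotators.

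We remove both the fineness condition and the condition on the initial profile by working at finite $N$. The main tool is a Hardy-type inequality for the Dirichlet form, which is insensitive to discontinuities of the rates. It rests on writing the Gibbs measure as a mixture of product measures, an approach to functional inequalities that we take from Bauerschmidt and Bodineau \cite{BB} and from \cite{BM}. We now describe the model and state the results.

\subsection{Model and Main Results}

Throughout, $q\ge3$ and $\beta>2$. This is the whole range in which there is a periodic orbit: for $\beta\le2$ the free energy has a single minimizer, and for $q=2$ the profiles form an interval. We identify $\R^2$ with $\C$, write $\la\cdot,\cdot\ra$ and $|\cdot|$ for Euclidean scalar products and norms, and put
$$a=\frac\pi q,\qquad s=\frac{\sin a}{a},\qquad v=1-s^2.$$
The circle is divided into the arcs $S_k=[2(k-1)a,2ka)$ with midpoints $\omega_k=e^{i(2k-1)a}$. Indices $k$ are taken modulo $q$, and $T$ maps $S_k$ to $k$.

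\subsubsection{Finite-volume dynamics and the closed orbit}

Let $\mu_N$ be the probability measure on $[0,2\pi)^N$ with density proportional to
$$\rho_N(\theta)=\exp\Bigl(\frac{\beta}{2N}\Bigl|\sum_{j=1}^Ne^{i\theta_j}\Bigr|^2\Bigr).$$
In the dynamics of \cite[Section 2.1]{JK}, the spin $\sigma_j=k$ of a configuration $\sigma\in\{1,\dots,q\}^N$ jumps to $k+1$ at rate
\begin{equation}\label{rates}
c_N(k,\nu)=\frac{\int_{\prod_{l\ne j}S_{\sigma_l}}\rho_N(\theta)|_{\theta_j=2ka}\prod_{l\ne j}d\theta_l}{\int_{\prod_lS_{\sigma_l}}\rho_N(\theta)\,d\theta}.
\end{equation}
Here $\nu=L(\sigma)=\frac1N\sum_l\delta_{\sigma_l}$ is the profile. Let $\PP$ be the simplex of probability vectors on $\{1,\dots,q\}$, let $\eq$ be the equidistribution, and let $\PP_N\subset\PP$ be the set of profiles of $N$ spins. The profile is an irreducible Markov chain $(X_t)$ on $\PP_N$ with generator
$$Q_Ng(\nu)=N\sum_k\nu(k)c_N(k,\nu)\Bigl(g\bigl(\nu+\tfrac1N(\delta_{k+1}-\delta_k)\bigr)-g(\nu)\Bigr).$$
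We write $P_\nu$ and $E_\nu$ for the chain started in $\nu$. Its invariant measure $\mu'_N$ is the law of $L$ under $T\mu_N$ \cite[Corollary 1.2]{JK}.

With $S$ denoting relative entropy, the discrete free energy is
$$\Psi'(\nu)=\min_{\mu:\,T\mu=\nu}\Bigl(S\bigl(\mu\big|\tfrac{d\theta}{2\pi}\bigr)-\frac\beta2\Bigl|\int e^{i\theta}\mu(d\theta)\Bigr|^2\Bigr)+\text{const},\qquad\min\Psi'=0.$$
Its minimizers form the closed orbit $\GG'=\{\nu_\alpha:\alpha\in\R/2\pi\Z\}$. Here $\nu_\alpha$ is the discretization of the law with density proportional to $e^{r\cos(\theta-\alpha)}$, and $r>0$ solves $r=\beta I_1(r)/I_0(r)$, where the $I_n$ are the modified Bessel functions.

\subsubsection{Synchronization for arbitrary discretizations}

For $x\in\C$ define
$$Z_k(x)=\frac1{2a}\int_{S_k}e^{\la x,e^{i\theta}\ra}d\theta,\qquad J(x)=\frac1q\sum_k\log Z_k(x),\qquad\frac1{\beta_q}=\sup_{x\ne0}\frac{2J(x)}{|x|^2}.$$
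The threshold $\beta_q$ is explicit unless $q=3$.

\begin{prop}\label{threshold}
For $q\ge4$ we have $\beta_q=2/v$, and $J(x)<v|x|^2/4$ for all $x\ne0$. For $q=3$ we have $2<\beta_3<2/v$, and the supremum is attained.
\end{prop}

Put $\Lambda=0$ if $\beta\ge\beta_q$, and
\begin{equation}\label{gamma}
\Lambda=\frac1{2\gamma},\qquad\gamma=\frac{\sin^2a}{a}\cdot\frac{\beta-2}{2-\beta v}\qquad\text{if }\beta<\beta_q.
\end{equation}
The synchronization time is $\tau_\eps=\inf\{t\ge0:\dist(X_t,\GG')<\eps\}$. Our main result is the following.

\begin{thm}\label{main}
Let $q\ge3$, $\beta>2$ and $0<\eps<\dist(\eq,\GG')$. As $N\to\infty$,
\begin{equation}\label{time}
\max_{\nu\in\PP_N}E_\nu\tau_\eps=\Lambda\log N+O(1).
\end{equation}
Moreover there is $c>0$ such that, whenever $t_N/(1+\Lambda\log N)\to\infty$,
\begin{equation}\label{stay}
\min_{\nu\in\PP_N}P_\nu\bigl(\dist(X_t,\GG')<\eps\text{ for all }t\in[t_N,e^{cN}]\bigr)\to1.
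\end{equation}
\end{thm}

The number $\gamma$ is the real part of the unstable eigenvalues found in \cite[Lemma 3.2]{JK}. Its formula becomes negative for $\beta>2/v$, which might suggest that the equidistribution then traps the system. The theorem shows that, on the contrary, the system then synchronizes in bounded time from every profile.

\subsubsection{Properties of the flow: The basin of attraction}

Define
$$W_\nu(x)=\sum_k\nu(k)\log Z_k(x)-\frac{|x|^2}{2\beta},\qquad c_k(x)=\frac{e^{\la x,e^{2ika}\ra}}{2aZ_k(x)}.$$
The maximizers of $W_\nu$ are $\beta$ times the magnetizations of the minimizers $\mu$ in the definition of $\Psi'(\nu)$. We call $\nu$ \emph{regular} if $W_\nu$ has a unique maximizer $x(\nu)$ and its Hessian there is non-degenerate. At regular profiles the vector field of \cite{JK} is smooth and reads
$$F(\nu)(k)=c_{k-1}(x(\nu))\nu(k-1)-c_k(x(\nu))\nu(k).$$
Denote its flow by $\phi_t$, and let $z(\nu)=\sum_k\nu(k)\omega_k$ be the first Fourier mode.

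\begin{thm}\label{flow}
Let $q\ge3$ and $\beta>2$.
\begin{enumerate}
\item[(i)] All profiles near $\GG'$ are regular, and $\GG'$ is a stable hyperbolic periodic orbit of $F$.
\item[(ii)] Suppose that all profiles are regular, and let $\nu\in\PP$. If $z(\nu)=0$, then $\phi_t\nu\to\eq$. If $z(\nu)\ne0$, then $|\phi_t\nu-\nu_{\alpha+t}|\to0$ for some $\alpha$. In both cases the convergence is exponentially fast.
\end{enumerate}
\end{thm}

Part (ii) covers the regime $\beta\sin^2a<1$ of \cite{JK}. Indeed, $\nabla^2\log Z_k$ is the covariance matrix of a vector confined to a set of diameter $2\sin a$, so $\nabla^2W_\nu\le\sin^2a-1/\beta$. The set $\{z=0\}$ was identified in \cite[Section 3.3]{JK} from the linearization at $\eq$. The global dichotomy is the discrete counterpart of the one for the PDE in \cite{GPP}. We do not determine the exact set of parameters for which all profiles are regular. Theorems \ref{main} and \ref{mixing} do not depend on it.

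\subsubsection{Motion along the orbit and mixing}

Once synchronized, the system rotates at unit speed and forgets its phase on the time scale $N$. This confirms, for all parameters, the picture conjectured in \cite[Section 1.1.1]{JK}. Let $(B_u)$ be a standard Brownian motion.

\begin{thm}\label{mixing}
For all $q\ge3$ and $\beta>2$ there are $b\in\R$ and $D>0$, given in \eqref{bD}, with the following properties.
\begin{enumerate}
\item[(i)] Suppose that the initial profiles converge to $\nu_\alpha$. Then there are real processes $\vartheta_N$, converging in law to $(\alpha+bu+\sqrt DB_u)_{u\ge0}$, such that $X_{Nu}-\nu_{Nu+\vartheta_N(u)}\to0$ in probability, locally uniformly in $u$.
\item[(ii)] Let $d(u)$ be the total-variation distance between the law of $\sqrt DB_u$ modulo $2\pi$ and the uniform law. For every $u>0$,
$$\lim_{N\to\infty}\max_{\nu\in\PP_N}\|P_\nu(X_{Nu}\in\cdot)-\mu'_N\|_{\rm TV}=d(u).$$
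In particular the mixing time is of order $N$, and there is no cutoff.
\end{enumerate}
\end{thm}

\subsubsection{Outline of the paper}

In Section \ref{sec2} we write the rates as averages over an auxiliary field, prove Proposition \ref{threshold}, and derive the Hardy-type inequality. Section \ref{sec3} treats the flow and proves Theorem \ref{flow}. In Section \ref{sec4} we compute the escape time from the equidistribution and prove Theorems \ref{main} and \ref{mixing}.

The constants $c,C>0$ may depend on $\beta$, $q$ and on parameters that have been fixed, but not on $N$ or the profile. We always take $N$ large.

\section{Rotation dynamics}\label{sec2}

\subsection{Finite-volume rates and the auxiliary field}

The derivatives of $\log Z_k$ are cumulants of a random unit vector. So $m_k=\nabla\log Z_k$ satisfies $|m_k|\le1$, the second and third derivatives are bounded, and
$$W_\nu(0)=0,\qquad W_\nu(x)\le|x|-\frac{|x|^2}{2\beta},\qquad\nabla^2W_\nu\ge-\frac1\beta.$$
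Since $q\ge3$, we have $\sum_k\omega_k=\sum_k\omega_k^2=0$. This gives, for $x,\zeta\in\C$,
\begin{equation}\label{zero}
\begin{gathered}
m_k(0)=s\omega_k,\qquad\Delta\log Z_k(0)=v,\qquad\nabla^2J(0)=\tfrac v2\,\mathrm{Id},\\
\frac1q\sum_k\la x,\zeta\omega_k\ra\,\omega_k=\frac12\bar\zeta x.
\end{gathered}
\end{equation}
Put $\Xi(\nu)=\max W_\nu\ge0$. The Hessian bound and the inequality $NW_\nu\le N\Xi(\nu)+W_\nu$ yield
\begin{equation}\label{laplace}
\frac{2\pi\beta}Ne^{N\Xi(\nu)}\le\int e^{NW_\nu(x)}dx\le Ce^{N\Xi(\nu)}.
\end{equation}
Let $\kappa_\nu$ be the probability measure on $\C$ with density proportional to $e^{NW_\nu}$. Define $p_x\in\PP$ and $U:\C\to\R$ by
$$p_x(k)=\frac{Z_k(x)}{qI_0(|x|)},\qquad U(x)=\frac{|x|^2}{2\beta}-\log I_0(|x|)+\text{const},\qquad\min U=0.$$
Thus $p_0=\eq$ and $p_{re^{i\alpha}}=\nu_\alpha$. We write $\E$ for expectation when $x$ has density proportional to $e^{-NU}$ and, given $x$, the spins $\sigma_1,\dots,\sigma_N$ are independent with law $p_x$.

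\begin{lem}\label{mixture}
Under $\E$ the law of $\sigma$ is $T\mu_N$, and the law of $x$ given $\sigma$ is $\kappa_{L(\sigma)}$. The rates satisfy $c_N(k,\nu)=\kappa_\nu(c_k)\in[c,C]$, and the single-site conditional probabilities of $T\mu_N$ are at least $c$. Furthermore
\begin{gather}
\Psi'(\nu)=S(\nu|\eq)-\Xi(\nu)+U(0)=\min_x\bigl(S(\nu|p_x)+U(x)\bigr),\label{free}\\
\mu'_N(\nu)=e^{-N\Psi'(\nu)+O(\log N)}\qquad\text{for }\nu\in\PP_N.\label{ldp}
\end{gather}
\end{lem}

\textbf{Proof of Lemma \ref{mixture}: }Up to a constant factor,
$$\rho_N(\theta)=\int\exp\Bigl(-\frac{N|x|^2}{2\beta}+\sum_j\la x,e^{i\theta_j}\ra\Bigr)dx.$$
Integration over the arcs gives the joint law of $(x,\sigma)$ and, by \eqref{rates}, the formula for the rates. The bounds on rates and conditional probabilities hold because moving one angle changes $\log\rho_N$ by at most $2\beta$.

In the definition of $\Psi'$ write $-\frac\beta2|m|^2=\min_x(\frac{|x|^2}{2\beta}-\la x,m\ra)$, where the minimum is at $x=\beta m$. Minimize first over $\mu$, using the Gibbs variational principle on each arc. The result is $S(\nu|\eq)-W_\nu(x)=S(\nu|p_x)+U(x)-U(0)$, which proves \eqref{free}. Finally $\mu'_N(\nu)$ is proportional to $\binom N{N\nu}\int e^{NW_\nu}dx$. So \eqref{ldp} follows from \eqref{laplace} and Stirling's formula.\Cox

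Put $\CC=\{0\}\cup\{|x|=r\}$, $\KK=\GG'\cup\{\eq\}$ and
$$R(\nu,x)=\min_{x'\in\CC}\bigl(|x-x'|^2+|\nu-p_{x'}|^2\bigr)\ge\dist(\nu,\KK)^2.$$

\begin{lem}\label{geometry}
The map $x\mapsto p_x$ is an injective immersion, and every $\nu_\alpha$ is regular. For all $\nu\in\PP$ and $x\in\C$,
\begin{gather}
c\dist(\nu,\GG')^2\le\Psi'(\nu)\le C\dist(\nu,\GG')^2,\label{quadratic}\\
R(\nu,x)\le C\bigl(|\nu-p_x|^2+|\nabla W_\nu(x)|^2\bigr).\label{Rbound}
\end{gather}
\end{lem}

\textbf{Proof of Lemma \ref{geometry}: }Suppose $p_x=p_{x'}$. Then the two underlying densities on the circle agree at an interior point of each arc. So $\la x-x',e^{i\theta}\ra$ takes the same value at three points of the circle, which forces $x=x'$. Likewise, if the derivative of $p_x$ in a direction $\zeta$ vanishes, then $\la\zeta,e^{i\theta}\ra$ equals its mean at an interior point of each arc, so $\zeta=0$.

Let $j_n$ be the positive zeros of the Bessel function of order zero. The product formula $I_0(\varrho)=\prod_n(1+\varrho^2/j_n^2)$ gives the radial derivative
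\begin{equation}\label{radial}
U'(\varrho)=\varrho\Bigl(\frac1\beta-\sum_n\frac2{\varrho^2+j_n^2}\Bigr).
\end{equation}
The bracket increases from $\frac1\beta-\frac12<0$ to $\frac1\beta$ and has a simple zero at $r$. Hence $U(x)\ge c(|x|-r)^2$ and $|\nabla U(x)|\ge c\dist(x,\CC)$.

Since $p_x$ is Lipschitz in $x$, \eqref{quadratic} follows from \eqref{free}, Pinsker's inequality and $S(\nu|\nu_\alpha)\le C|\nu-\nu_\alpha|^2$. The bound \eqref{Rbound} follows from
$$\nabla U(x)=\sum_k\bigl(\nu(k)-p_x(k)\bigr)m_k(x)-\nabla W_\nu(x).$$
Finally, both terms of $S(\nu_\alpha|p_x)+U(x)$ are minimal at $x=re^{i\alpha}$. For the first term this minimum is unique and non-degenerate, because $p_x$ is an injective immersion. So $\nu_\alpha$ is regular.\Cox

\subsection{Infinite-volume rates and the threshold}

By the implicit function theorem the regular profiles form an open subset of $\PP$ on which $x(\nu)$ is smooth. Locally, $x(\nu)$ is the only critical point of $W_\nu$. Laplace's method applied to $\kappa_\nu(c_k)$ gives
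\begin{equation}\label{expansion}
c_N(k,\nu)=c_k(x(\nu))+N^{-1}\tilde c_k(\nu)+O(N^{-2})
\end{equation}
with continuous $\tilde c_k$, uniformly on compact sets of regular profiles.

The function $W_\eq=J-|x|^2/(2\beta)$ is invariant under rotation by $2a$, so a unique maximizer must be $0$. The ratio $2J(x)/|x|^2$ tends to $v/2$ at the origin and to $0$ at infinity. It follows that
\begin{equation}\label{eqregular}
\eq\text{ is regular if and only if }\beta<\beta_q.
\end{equation}

\textbf{Proof of Proposition \ref{threshold}: }Let $t$ be uniform on $[-a,a]$ and put $\xi=e^{it}-s$. Then $E\xi=0$, $E|\xi|^2=v$ and $J(x)=\frac1q\sum_k\log Ee^{\la x,\omega_k\xi\ra}$. We first show
\begin{equation}\label{moments}
E|\xi|^n\le\frac{(3v)^{n/2}}{n+1}\quad\text{for }n\ge2,\qquad\text{and hence }|\xi|^2\le3v.
\end{equation}
The function $|\xi|^2=(1-s)^2+4s\sin^2(t/2)$ increases in $|t|$, while $|\xi|^2/t^2$ decreases. So the centered variable $3vt^2/a^2-|\xi|^2$ changes sign once as $|t|$ grows, from negative to positive. For convex differentiable $g$ this gives
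$$Eg(3vt^2/a^2)-Eg(|\xi|^2)\ge E\bigl[g'(|\xi|^2)(3vt^2/a^2-|\xi|^2)\bigr]\ge0,$$
and \eqref{moments} follows.

\medskip
\emph{The case $q\ge5$.} For $\varrho>0$ the numbers $I_n(\varrho)$ are positive and decrease in $|n|$ \cite[\S10.37]{DLMF}. Therefore
$$\frac1q\sum_ke^{\varrho\cos(\psi+2ka)}=\sum_{j\in\Z}I_{jq}(\varrho)\cos(jq\psi)\le\sum_{j\in\Z}I_{5j}(\varrho)=\sum_{n\ge0}b_n\frac{\varrho^n}{n!},$$
where $b_n=\frac15\sum_{k=1}^5\cos^n(2\pi k/5)\ge0$. The values $b_0,\dots,b_7$ are $1,0,\frac12,0,\frac38,\frac1{16},\frac5{16},\frac7{64}$. Also $b_n\le\frac15$ for odd $n$, and $b_n\le\frac38$ for even $n\ge4$. With $h=\sqrt{3v}\,|x|$, Jensen's inequality and \eqref{moments} give $e^{J(x)}\le\sum_nb_nh^n/(n+1)!$. In the odd terms we use $\frac h{n+1}\le\frac12+\frac{h^2}{2(n+1)^2}$ and obtain
$$e^{J(x)}\le1+\frac{h^2}{12}+\sum_{j\ge2}\tilde b_j\frac{h^{2j}}{(2j+1)!},\qquad\tilde b_j=b_{2j}+\frac12b_{2j+1}+\frac{2j+1}{4j}b_{2j-1}.$$
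We have $\tilde b_2=\frac{13}{32}$, $\tilde b_3=\frac{155}{384}$ and $\tilde b_j<\frac35$ for $j\ge4$. For $j\ge2$ the numbers $(2j+1)!/(12^jj!)$ increase and begin with $\frac5{12},\frac{35}{72},\frac{35}{48}$. They exceed $\tilde b_j$, so $J(x)<h^2/12=v|x|^2/4$ for $x\ne0$.

\medskip
\emph{The case $q=4$.} Here $v=1-8/\pi^2$. Write $x=|x|\omega_1e^{i\psi}$, $Y_1=\la e^{i\psi},\xi\ra$ and $Y_2=\la ie^{i\psi},\xi\ra$. Let $Y$ be the sum of independent copies of $Y_1$ and $Y_2$, each multiplied by an independent fair sign. Then $EY^2=v$, and the inequality of arithmetic and geometric means gives
$$e^{2J(x)}\le E\cosh(|x|Y_1)\,E\cosh(|x|Y_2)=E\cosh(|x|Y).$$
We claim that
\begin{equation}\label{Ymoments}
EY^4\le\tfrac52v^2,\qquad EY^6\le\bigl(\tfrac{27}7+\tfrac{15}2\bigr)v^3<\tfrac{35}3v^3,\qquad Y^2\le9v.
\end{equation}
The two moments are even, $\frac\pi2$-periodic trigonometric polynomials in $\psi$ of degree at most six. So they are affine in $\cos4\psi$, and it suffices to check $\psi=0$ and $\psi=\frac\pi4$. By \eqref{moments},
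\begin{align*}
EY^4&=EY_1^4+EY_2^4+6EY_1^2EY_2^2\le\tfrac95v^2+6EY_1^2EY_2^2,\\
EY^6&\le\tfrac{27}7v^3+15\bigl(EY_1^4EY_2^2+EY_1^2EY_2^4\bigr).
\end{align*}
At $\psi=0$ both bounds follow from $EY_1^2=\frac12+\frac1\pi-\frac8{\pi^2}<\frac v{20}$ and $Y_j^2\le3v$. At $\psi=\frac\pi4$ they follow from $EY_j^2=\frac v2$ and
$$EY_j^4=\frac38+\frac4{3\pi^2}-\frac{48}{\pi^4}<0.0174<\frac{v^2}2.$$
For the last claim in \eqref{Ymoments} note that $|Y|\le\sqrt2\,(\max|\mathrm{Re}\,\xi|+\max|\mathrm{Im}\,\xi|)=4/\pi$ and $16/\pi^2<9v$.

Now \eqref{Ymoments} gives $EY^8<105v^4$, and inductively $EY^{2n}<(2n-1)!!\,v^n$ for all $n\ge2$. Hence $E\cosh(|x|Y)<e^{v|x|^2/2}$ for $x\ne0$, as required.

\medskip
\emph{The case $q=3$.} The cubic Taylor term of $J$ is $-\frac1{24}\mathrm{Re}(\bar x^3E\xi^3)$, and $E\xi^3=s^2(2s-\frac32)\ne0$. So the supremum exceeds $v/2$, and it is therefore attained. It is less than $\frac12$, because $J(x)\le\log I_0(|x|)<|x|^2/4$ for $x\ne0$.\Cox

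\subsection{Free energy dissipation in finite volume}

Although the chain is not reversible, invariance of $\mu'_N$ gives
$$\EE(g):=-\mu'_N(gQ_Ng)=\frac12\sum_{j=1}^N\E\Bigl[c_N(\sigma_j,L)\bigl(g(\sigma+1_j)-g(\sigma)\bigr)^2\Bigr].$$
Here $g:\PP_N\to\R$ is viewed as a function of $\sigma$, and $\sigma+1_j$ is $\sigma$ with the $j$-th spin advanced by one. Put $R_N(\nu)=\kappa_\nu(R(\nu,\cdot))$. The following Hardy-type inequality needs no regularity of the profiles.

\begin{prop}\label{hardy}
For all $g:\PP_N\to\R$ we have $N\mu'_N(g^2R_N)\le C\bigl(\EE(g)+\mu'_N(g^2)\bigr)$.
\end{prop}

\textbf{Proof of Proposition \ref{hardy}: }For a function $h$ of $\sigma$, let $h^{(j)}$ be its value after $\sigma_j$ is resampled from $p_x$. The difference $|g-g^{(j)}|$ is at most the sum of the absolute increments of $g$ as $\sigma_j$ runs once around the circle. Rates and single-site conditional probabilities are bounded below by Lemma \ref{mixture}. Hence
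\begin{equation}\label{comparison}
\sum_j\E\bigl[(g-g^{(j)})^2\bigr]\le C\EE(g).
\end{equation}

Fix $k$ and condition on $x$. Let $\|\cdot\|$ be the conditional $L^2$-norm, and put $Y=\sqrt N(L(k)-p_x(k))$. Then $|Y-Y^{(j)}|\le N^{-1/2}$. The original and the resampled spin are exchangeable, so
$$\E[hY|x]=\frac12\sum_j\E\bigl[(h-h^{(j)})(Y-Y^{(j)})\big|x\bigr].$$
For $h=g^2Y$ we have $h-h^{(j)}=(g-g^{(j)})(gY+g^{(j)}Y^{(j)})+gg^{(j)}(Y-Y^{(j)})$. The Cauchy--Schwarz inequality gives
$$\|gY\|^2\le\|gY\|\Bigl(\sum_j\|g-g^{(j)}\|^2\Bigr)^{1/2}+\frac12\|g\|^2,$$
and so $\|gY\|^2\le\sum_j\|g-g^{(j)}\|^2+\|g\|^2$. Summing over $k$ and averaging over $x$, we get
$$N\,\E\bigl[g^2|L-p_x|^2\bigr]\le C\bigl(\EE(g)+\mu'_N(g^2)\bigr).$$
Next condition on $L=\nu$ instead. Integration by parts in $x$ gives
\begin{equation}\label{fisher}
N\kappa_\nu(|\nabla W_\nu|^2)=-\kappa_\nu(\Delta W_\nu)\le2/\beta.
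\end{equation}
The last two displays and \eqref{Rbound} prove the claim.\Cox

We say that an event is \emph{overwhelming} if its probability is at least $1-e^{-cN}$, uniformly in the initial profiles considered.

\begin{lem}\label{dissipation}
\begin{enumerate}
\item[(a)] Fix $\eta>0$. If $R_N\ge\eta$ on $A\subset\PP_N$, then
$$P_\nu(X_{t'}\in A\text{ for all }t'\le t)\le e^{-cNt}\bigl(\mu'_N(A)/\mu'_N(\nu)\bigr)^{1/2},$$
with $c$ independent of $A$. In particular the expected exit time from $A$ is at most $C$.
\item[(b)] Fix $\eta>0$. The event that $\Psi'(X_t)<\Psi'(X_0)+\eta$ for all $t\le e^{N\eta/2}$ is overwhelming. So is the same event up to any stopping time of expectation at most $CN$.
\item[(c)] For every $\delta>0$ there are $t_0,\eta>0$ with the following property. If $\dist(X_0,\KK)\ge\delta$, the event that $\Psi'(X_t)\le\Psi'(X_0)-\eta$ for some $t\le t_0$ is overwhelming.
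\end{enumerate}
\end{lem}

\textbf{Proof of Lemma \ref{dissipation}: }(a) Call the probability $g_t(\nu)$. It vanishes off $A$, and $\partial_tg_t=Q_Ng_t$ on $A$. By Proposition \ref{hardy},
$$\frac d{dt}\mu'_N(g_t^2)=-2\EE(g_t)\le-2cN\mu'_N(g_t^2).$$
Hence $\mu'_N(\nu)g_t(\nu)^2\le e^{-2cNt}\mu'_N(A)$. The bound on the expectation follows since $\mu'_N(\nu)\ge e^{-CN}$.

(b) This is the standard comparison with the stationary chain. Let $A=\{\Psi'\ge\Psi'(\nu)+\eta\}$. In stationarity the flux into $A$ equals the flux out of $A$, which is at most $CN\mu'_N(A)$. So
$$\mu'_N(\nu)P_\nu(X\text{ visits }A\text{ by time }t)\le(1+CNt)\mu'_N(A),$$
and \eqref{ldp} proves the first claim. The second follows by Markov's inequality.

(c) Let $X_0=\nu$. The chain makes jumps of size $\sqrt2/N$ at total rate at most $CN$. For small $t_0$ it is therefore overwhelming that it stays within distance $\delta/2$ of $\nu$ up to time $t_0$. Let $A$ be the set of profiles within this distance at which $\Psi'>\Psi'(\nu)-\eta$. On $A$ we have $R_N\ge\delta^2/4$. By (a) and \eqref{ldp}, the chain stays in $A$ up to time $t_0$ with probability at most $N^Ce^{N(\eta/2-ct_0)}$. Take $\eta=ct_0$.\Cox

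\section{Properties of the flow}\label{sec3}

\subsection{Exponential attractivity via free energy}

The next lemma is a quantitative form of \cite[Proposition 1.7]{JK}.

\begin{lem}\label{lyapunov}
At every regular $\nu$ with positive entries, $\frac d{dt}\big|_{t=0}\Psi'(\phi_t\nu)\le-c\dist(\nu,\KK)^2$.
\end{lem}

\textbf{Proof of Lemma \ref{lyapunov}: }Put $x=x(\nu)$, $h_k=\nu(k)/p_x(k)$ and $f_k=c_k(x)p_x(k)$. The number $f_k$ is the density underlying $p_x$, evaluated at the right endpoint of $S_k$. Hence
\begin{equation}\label{rotation}
\frac d{d\alpha}\Big|_{\alpha=0}p_{e^{i\alpha}x}(k)=f_{k-1}-f_k.
\end{equation}
Since $x$ is the minimizer in \eqref{free}, and $\log t\le2(\sqrt t-1)$, the derivative of $\Psi'$ equals
$$\sum_kf_kh_k\log\frac{h_{k+1}}{h_k}\le\sum_kf_k(h_{k+1}-h_k)-\sum_kf_k\bigl(\sqrt{h_{k+1}}-\sqrt{h_k}\bigr)^2.$$
By \eqref{rotation} the first sum on the right is $\frac d{d\alpha}\big|_{\alpha=0}W_\nu(e^{i\alpha}x)=0$. Because $|x|\le\beta$, the numbers $f_k$ and $p_x(k)$ are bounded below and the $h_k$ are bounded above. As $\sum_kp_x(k)h_k=1$, the second sum is at least $c|\nu-p_x|^2$. Now apply \eqref{Rbound} with $\nabla W_\nu(x)=0$.\Cox

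\textbf{Proof of Theorem \ref{flow} (i): }Regularity near $\GG'$ follows from Lemma \ref{geometry}. By \eqref{rotation}, $\phi_t\nu_\alpha=\nu_{\alpha+t}$. Near $\GG'$, Lemma \ref{lyapunov} and \eqref{quadratic} give $\frac d{dt}\Psi'\le-c\Psi'$, and hence
$$\dist(\phi_t\nu,\GG')\le Ce^{-ct}\dist(\nu,\GG').$$
So the powers of the linearized Poincar\'e map decay exponentially, and its eigenvalues lie inside the unit circle.\Cox

A stable hyperbolic periodic orbit of a smooth vector field has a smooth asymptotic phase; see \cite{HPS}, in the form stated in \cite[Theorem 2.1]{GPS}. In our case this is a smooth map $\Theta$ from a neighborhood of $\GG'$ to $\R/2\pi\Z$ such that
\begin{equation}\label{isochron}
\Theta(\nu_\alpha)=\alpha,\qquad\la\nabla\Theta,F\ra=1,\qquad|\phi_t\nu-\nu_{\Theta(\nu)+t}|\to0\text{ exponentially fast}.
\end{equation}

\subsection{The equidistribution and the basin of attraction}

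Extend $z$ linearly to $\R^q$. Let $y=y(\nu)$ be the orthogonal projection of $\nu-\eq$ onto the kernel of $z$, and write $\rho=|\nu-\eq|$. Then $\rho$ is comparable to $|z|+|y|$. The linear term below was computed in \cite[Section 3.3]{JK}. We also need the remainder to vanish with $z$.

\begin{lem}\label{linear}
Let $\beta<\beta_q$. There is $\lambda\in\C$ with $\mathrm{Re}\,\lambda=\gamma$ such that, near $\eq$,
$$|x(\nu)|\le C|z|,\qquad z(F(\nu))=\lambda z+O(|z|\rho),\qquad\la y,F(\nu)\ra\le-c|y|^2+C|y|\rho^2.$$
\end{lem}

\textbf{Proof of Lemma \ref{linear}: }By \eqref{eqregular} the profiles near $\eq$ are regular. Since $\nabla W_\nu(0)=sz(\nu)$, the smooth function $x(\nu)$ vanishes on $\{z=0\}$ near $\eq$. This gives $|x|\le C|z|$. Expanding $\nabla W_\nu(x)=0$ by means of \eqref{zero}, we find
$$x=\frac{2\beta s}{2-\beta v}\,z+O(|z|\rho).$$
The rates have the expansion
\begin{equation}\label{ck}
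2a\,c_k(x)=1+\la x,\zeta\omega_k\ra+O(|x|^2e^{C|x|}),\qquad\zeta=e^{ia}-s.
\end{equation}
Insert both into $z(F)=(e^{2ia}-1)\sum_k\nu(k)c_k(x)\omega_k$. By \eqref{zero} the second claim follows, with
$$\lambda=ise^{ia}\Bigl(1+\frac{\beta s(e^{-ia}-s)}{2-\beta v}\Bigr),\qquad\mathrm{Re}\,\lambda=s\sin a\Bigl(\frac{\beta s^2}{2-\beta v}-1\Bigr)=\gamma.$$
The linear contribution of $x$ to $F$ lies in the first Fourier mode, so it is orthogonal to $y$. Hence $\la y,F\ra=-\frac1{4a}\sum_k(y(k)-y(k-1))^2+O(|y|\rho^2)$. The third claim follows because $\sum_ky(k)=0$.\Cox

\textbf{Proof of Theorem \ref{flow} (ii): }The rates $c_k(x(\nu))$ are smooth and positive on $\PP$. So the flow exists for all $t\ge0$, and $\phi_t\nu$ has positive entries for $t>0$. By \eqref{eqregular}, $\beta<\beta_q$.

For $\nu$ in the convex set $\PP^0=\{\nu\in\PP:z(\nu)=0\}$, the origin is a critical point of $W_\nu$. The subset where $x(\nu)=0$ is closed and contains $\eq$. It is open in $\PP^0$ by local uniqueness of the critical point, so it is all of $\PP^0$. Thus $F(\nu)(k)=\frac1{2a}(\nu(k-1)-\nu(k))$ on $\PP^0$. This linear flow preserves $\PP^0$ and converges exponentially to $\eq$.

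Now let $z(\nu)\ne0$. The trajectory never meets $\PP^0$. Otherwise the first meeting point would have positive entries, and the linear solution through it would stay in $\PP^0$ for a short time backwards, contradicting uniqueness.

By Lemma \ref{lyapunov} the Lipschitz function $t\mapsto\dist(\phi_t\nu,\KK)^2$ is integrable, so it tends to zero. Hence the trajectory approaches either $\eq$ or $\GG'$. In the first case Lemma \ref{linear} would give $\frac d{dt}|z|^2\ge\gamma|z|^2>0$ for large $t$, which is incompatible with $z\to0$. So it approaches $\GG'$, and \eqref{isochron} finishes the proof.\Cox

\section{Long-time behavior of the particle system}\label{sec4}

\subsection{Escape from the equidistribution}

Let $\BB_\delta=\{\nu:|\nu-\eq|<\delta\}$, where $3\delta<\dist(\eq,\GG')$, and let $\hat\tau$ be the exit time from $\BB_\delta$. Logarithmic exit times from hyperbolic fixed points go back to Kifer \cite{Ki}. Here we need a bounded error, and we must also treat the cases in which $\eq$ is not regular.

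\begin{prop}\label{escape}
For every sufficiently small $\delta$, $\max_{\nu\in\PP_N}E_\nu\hat\tau=\Lambda\log N+O(1)$.
\end{prop}

\textbf{Proof of Proposition \ref{escape}: }\emph{Case 1: $\beta<\beta_q$.} The smooth radial function
$$H(\xi)=\frac1\gamma\int_0^{|\xi|}\bigl(1-e^{-\gamma t^2/(s\sin a)}\bigr)\frac{dt}t=\frac1\gamma\log(1+|\xi|)+O(1)$$
on $\C$ solves $\la\lambda\xi,\nabla H\ra+\frac12s\sin a\,\Delta H=1$. Its first three derivatives are bounded, and so is $|\xi||\nabla H|$. Put $h(\nu)=H(\sqrt Nz(\nu))$.

By \eqref{expansion} we have $\nu(k)c_N(k,\nu)=\frac1{2\pi}+O(\rho+N^{-1})$ on $\BB_\delta$. Also $\frac1{2\pi}\sum_k(\omega_{k+1}-\omega_k)^{\otimes2}=s\sin a\,\mathrm{Id}$. So Taylor's formula, \eqref{expansion} and Lemma \ref{linear} give
$$Q_Nh=1+O(\rho+N^{-1/2}).$$
To absorb the error $O(\rho)$, put $\ell=(|z|^2+N^{-1})^{1/2}-(|y|^2+N^{-1})^{1/2}$. This function and its gradient are bounded, and its Hessian is $O(\sqrt N)$. For small $\delta$, Lemma \ref{linear} gives $Q_N\ell\ge c\rho-CN^{-1/2}$ on $\BB_\delta$. With a large constant $K$ we obtain
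$$Q_N(h+K\ell)\ge1-CN^{-1/2},\qquad Q_N(h-K\ell)\le1+CN^{-1/2}.$$
Since $0\le h\le\Lambda\log N+C$, Dynkin's formula yields
$$E_\nu\hat\tau=E_\nu h(X_{\hat\tau})-h(\nu)+O(1).$$
This proves the upper bound.

For the lower bound, start within $O(1/N)$ of $\eq$, so that $h(\nu)=O(1)$. On $\{z=0\}$ near $\eq$ we have $\Xi=0$, and thus $\Psi'=\Psi'(\eq)+S(\cdot|\eq)$ by \eqref{free}. By continuity, $\Psi'\ge\Psi'(\eq)+c$ on $\{\delta\le\rho\le2\delta,\ |z|\le c\}$ for some $c>0$. By Lemma \ref{dissipation} (b) the event $|z(X_{\hat\tau})|>c$ is overwhelming. Hence $E_\nu h(X_{\hat\tau})\ge\Lambda\log N-C$.

\medskip
\emph{Case 2: $\beta>\beta_q$.} On $\BB_\delta$ we have $R(\nu,x)\ge\min(|x|^2,\delta^2)$. By Lemma \ref{dissipation} (a) it suffices to find $\eta>0$ with
\begin{equation}\label{away}
\kappa_\nu(|x|>\eta)\ge c\qquad\text{for }\nu\in\BB_\delta.
\end{equation}
Here $\Xi(\eq)>0$, so $\Xi\ge2\eta$ on $\BB_\delta$ if $\delta$ and $\eta$ are small. Then \eqref{away} follows from $W_\nu(x)\le|x|$ and \eqref{laplace}.

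\medskip
\emph{Case 3: $q=3$ and $\beta=\beta_3$.} We prove \eqref{away} again. By Proposition \ref{threshold} there is $x_*\ne0$ with $W_\eq(x_*)=0=\Xi(\eq)$. The three affine functions $\nu\mapsto W_\nu(e^{2ija}x_*)$ on the triangle $\PP$ vanish at $\eq$. Their gradients are non-zero because $p_{x_*}\ne\eq$, and they are rotations of each other by $2\pi/3$. Hence $\Xi(\nu)\ge c\rho$.

Since $\beta<2/v$ and $|W_\nu(x)-W_\eq(x)|\le C\rho|x|$, we can choose $\eta$ so small that
$$W_\nu(x)\le-c|x|^2+\tfrac12\Xi(\nu)\qquad\text{for }|x|\le\eta.$$
The integral of $e^{NW_\nu}$ over this disc is at most $CN^{-1}e^{N\Xi(\nu)}$. Some maximizer of $W_\nu$ lies outside the disc: for $\nu\ne\eq$ all do, and for $\nu=\eq$ we take $x_*$. Integrate over a half-plane that has this maximizer on its boundary and misses the disc. By the Hessian bound this contributes at least $\pi\beta N^{-1}e^{N\Xi(\nu)}$, and \eqref{away} follows.

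\medskip
\emph{Case 4: $q\ge4$ and $\beta=2/v$.} Put
$$\Xi_N(\nu)=\frac1N\log\Bigl(N^2\int e^{NW_\nu}dx\Bigr),\qquad V=\kappa_\nu(|x|^2),\qquad x_0=\kappa_\nu(x).$$
By \eqref{laplace}, $\Xi+\frac{\log N}N\le\Xi_N\le\Xi+\frac{3\log N}N$. We will show $Q_N\Xi_N^{1/4}\ge c$ on $\BB_\delta$. Since $\Xi_N$ is bounded, Dynkin's formula then completes the proof. Below, $o(1)$ denotes a quantity which is uniformly small on $\BB_\delta$ if first $\delta$ is taken small and then $N$ large.

We begin with bounds on $V$. By \eqref{zero}, $\Delta W_\nu(0)=v-2/\beta=0$ for every $\nu$, so $|\Delta W_\nu(x)|\le C|x|$. Integration by parts and the identity in \eqref{fisher} give
$$2=-N\kappa_\nu(\la x,\nabla W_\nu\ra)\le CV^{1/2}(NV^{1/2})^{1/2},\qquad\text{so}\quad V\ge cN^{-2/3}.$$
By Proposition \ref{threshold} the origin is the only maximizer of $W_\eq$. Given $\eta>0$, the integral of $e^{C|x|}$ over $\{|x|>\eta\}$ under $\kappa_\nu$ is therefore exponentially small in $N$, provided $\delta$ is small. Hence
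\begin{equation}\label{small}
V=o(1),\qquad\kappa_\nu(|x|^3e^{C|x|})=o(V).
\end{equation}

Next we compare $\Xi_N$ with $V$. The quadratic Taylor term of $W_\nu$ is traceless, so it changes sign under $x\mapsto ix$. Thus
$$8W_\nu(x)=4W_\nu(2x)+W_\nu(2ix)+W_\nu(-2ix)+O(|x|^3)\le6\Xi+C|x|^3.$$
By \eqref{laplace}, $\kappa_\nu(W_\nu\le\Xi-t)\le CNe^{-(N-1)t}$, which tends to zero for $t=\frac{2\log N}N$. So there is a point $x$ with $|x|^2\le2V$ and $W_\nu(x)>\Xi-\frac{2\log N}N$. Inserting this point, and using $V\ge cN^{-2/3}$, we get
\begin{equation}\label{XiV}
\Xi_N\le C\Bigl(V^{3/2}+\frac{\log N}N\Bigr)\le CV^{4/3}.
\end{equation}

Finally we compute the drift. A jump from $k$ to $k+1$ changes $\Xi_N$ by $\Gamma_k/N$, where
$$\Gamma_k=\log\kappa_\nu(e^{g_k}),\qquad g_k=\log\frac{Z_{k+1}}{Z_k}=\la x,\zeta'\omega_k\ra+O(|x|^2),\qquad\zeta'=s(e^{2ia}-1).$$
By \eqref{small},
$$\Gamma_k=\kappa_\nu(g_k)+\tfrac12\Var_{\kappa_\nu}(g_k)+o(V)=\la x_0,\zeta'\omega_k\ra+O(V).$$
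We insert \eqref{ck} into $Q_N\Xi_N=\sum_k\nu(k)\kappa_\nu(c_k)\Gamma_k$. Using $\sum_kg_k=0$ and \eqref{zero}, we find
\begin{align*}
2a\,Q_N\Xi_N&=\frac1q\sum_k\Gamma_k+\frac1q\sum_k\la x_0,\zeta\omega_k\ra\Gamma_k+\sum_k\Bigl(\nu(k)-\frac1q\Bigr)\Gamma_k+o(V)\\
&=\frac{|\zeta'|^2}4\bigl(V-|x_0|^2\bigr)+\frac{\la\zeta,\zeta'\ra}2|x_0|^2+\la x_0,\zeta'z\ra+o(V).
\end{align*}
Both $|\zeta'|^2/4$ and $\la\zeta,\zeta'\ra/2$ equal $s^2\sin^2a$. Since $\nabla^2W_\eq(0)=0$, we have $0=\kappa_\nu(\nabla W_\nu)=sz+O(\rho V^{1/2}+V)$. So $\la x_0,\zeta'z\ra=o(V)$, and $Q_N\Xi_N\ge cV$.

The jumps of $\Xi_N$ are $O(V^{1/2}/N)$, while $N\Xi_N\ge\log N$. Taylor's formula and \eqref{XiV} now give
$$Q_N\Xi_N^{1/4}\ge\Xi_N^{-3/4}\Bigl(cV-\frac{CV}{N\Xi_N}\Bigr)\ge c,$$
as claimed.\Cox

\subsection{The synchronization time}

\textbf{Proof of Theorem \ref{main}: }Let $T_N=\max_\nu E_\nu\tau_\eps$, which is finite by irreducibility. Fix $\delta$ as in Proposition \ref{escape}, with $\delta+\eps<\dist(\eq,\GG')$. Then $\tau_\eps\ge\hat\tau$, and the lower bound in \eqref{time} follows.

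For the upper bound take $t_0$ and $\eta$ from Lemma \ref{dissipation} (c). Choose $\delta'<\min(\delta,\eps)$ such that $|\Psi'-\Psi'(\eq)|\le\eta/5$ on $\BB_{\delta'}$. We run the chain in four stages.
\begin{enumerate}
\item Wait until $\dist(X_t,\KK)<\delta'$. By Lemma \ref{dissipation} (a) this takes bounded expected time. If the chain is now within $\delta'$ of $\GG'$, we stop. Otherwise it is in $\BB_{\delta'}$.
\item Wait until it leaves $\BB_\delta$. This takes expected time at most $\Lambda\log N+C$. By Lemma \ref{dissipation} (b) it is overwhelming that now $\Psi'<\Psi'(\eq)+2\eta/5$.
\item Wait until $\Psi'$ has dropped by $\eta$, but at most for time $t_0$. By Lemma \ref{dissipation} (c) it is overwhelming that now $\Psi'<\Psi'(\eq)-3\eta/5$.
\item Wait again until $\dist(X_t,\KK)<\delta'$. By Lemma \ref{dissipation} (b) it is overwhelming that $\Psi'$ stays below $\Psi'(\eq)-2\eta/5$. In that case the chain avoids $\BB_{\delta'}$ and ends within $\delta'$ of $\GG'$.
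\end{enumerate}
The strong Markov property gives $T_N\le\Lambda\log N+C+e^{-cN}T_N$, which proves \eqref{time}.

For \eqref{stay}, use \eqref{quadratic} to choose $\eta'>0$ such that $\Psi'<2\eta'$ implies $\dist(\cdot,\GG')<\eps$. Then choose $\eps'<\eps$ such that $\dist(\cdot,\GG')<\eps'$ implies $\Psi'<\eta'$. By \eqref{time} and Markov's inequality, $\max_\nu P_\nu(\tau_{\eps'}>t_N)\to0$. Now apply Lemma \ref{dissipation} (b) at time $\tau_{\eps'}$.\Cox

\subsection{Phase diffusion and mixing}

For part (i) of Theorem \ref{mixing} we follow the isochron method, which Giacomin, Poquet and Shapira \cite{GPS} use for diffusions. Let $\partial_k$ be the derivative in the direction $\delta_{k+1}-\delta_k$. Near $\GG'$ define
\begin{gather}
G_1=\sum_k\nu(k)\Bigl(\tilde c_k(\nu)\,\partial_k\Theta+\frac12c_k(x(\nu))\,\partial_k^2\Theta\Bigr),\qquad G_2=\sum_k\nu(k)c_k(x(\nu))(\partial_k\Theta)^2,\notag\\
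b=\int_0^{2\pi}G_1(\nu_\alpha)\frac{d\alpha}{2\pi},\qquad D=\int_0^{2\pi}G_2(\nu_\alpha)\frac{d\alpha}{2\pi}.\label{bD}
\end{gather}
By \eqref{isochron}, $\sum_k\nu(k)c_k(x(\nu))\partial_k\Theta=1$. Hence $D>0$.

\bigskip
\textbf{Proof of Theorem \ref{mixing} (i): }By Lemma \ref{dissipation} (b) and \eqref{quadratic}, $\sup_{t\le N^2}\dist(X_t,\GG')\to0$ in probability. We may therefore stop the chain when it leaves a small neighborhood of $\GG'$. Moreover $X_t-\nu_{\Theta(X_t)}\to0$ in probability, uniformly on this time interval.

Lift $\Theta(X_t)$ to a real process which starts near $\alpha$ and has jumps of size $O(1/N)$. Put $\vartheta_N(u)=\Theta(X_{Nu})-Nu$. By \eqref{expansion}, \eqref{isochron} and Taylor's formula,
$$\vartheta_N(u)=\vartheta_N(0)+\frac1N\int_0^{Nu}G_1(X_t)dt+M_N(u)+O(u/N).$$
Here $M_N$ is a martingale with predictable quadratic variation $\frac1N\int_0^{Nu}G_2(X_t)dt+O(u/N)$.

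For an integer $n\ne0$ we have $Q_Ne^{in\Theta}=ine^{in\Theta}+O(1/N)$, and the associated martingale has variance $O(t/N)$. So $\frac1N\int_0^{Nu}e^{in\Theta(X_t)}dt\to0$ in probability. Approximating $\alpha\mapsto G_j(\nu_\alpha)$ by trigonometric polynomials, we see that the two time averages above converge to $bu$ and $Du$. The convergence is locally uniform, because the integrands are bounded.

Thus $M_N$ has uniformly vanishing jumps and its predictable quadratic variation tends to $Du$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK} it converges in law to $\sqrt DB$.\Cox

To pass to total variation we show that a function with small Dirichlet form depends essentially only on the phase. Under $\E$ the angle $\arg x$ is uniform. Put $\hat g(\alpha)=\E[g(L)|\arg x=\alpha]$.

\begin{lem}\label{projection}
For all $g:\PP_N\to\R$,
$$\E\bigl[(g(L)-\hat g(\arg x))^2\bigr]\le C\EE(g),\qquad\int_0^{2\pi}\hat g'(\alpha)^2d\alpha\le CN\EE(g).$$
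\end{lem}

\textbf{Proof of Lemma \ref{projection}: }We use the two-level decomposition of \cite{BB,BM}. Let $\bar g(x)=\E[g|x]$. The Efron--Stein inequality and \eqref{comparison} give $\E\Var(g|x)\le C\EE(g)$. The gradient $\nabla\bar g$ is the conditional covariance of $g$ and $\sum_jm_{\sigma_j}(x)$, so
$$\E|\nabla\bar g|^2\le N\,\E\Var(g|x)\le CN\EE(g).$$
The variables $|x|$ and $\arg x$ are independent, and $\E|x|^2\le C$. The second claim follows by the Cauchy--Schwarz inequality.

For the first claim we need a Poincar\'e inequality for $|x|$. Its density $w(\varrho)$ is proportional to $\varrho e^{-NU(\varrho)}$. By \eqref{radial}, $(\log w)'=1/\varrho-NU'$ is at least $c\sqrt N$ for $\varrho\le r-N^{-1/2}$, at most $-c\sqrt N$ for $\varrho\ge r+N^{-1/2}$, and $O(\sqrt N)$ in between. Hence $\int_0^\varrho w$ for $\varrho\le r$, and $\int_\varrho^\infty w$ for $\varrho\ge r$, are at most $CN^{-1/2}w(\varrho)$. For bounded smooth $h$, integration by parts gives
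$$\int(h-h(r))^2w\le\frac C{\sqrt N}\int|h-h(r)||h'|w,\qquad\text{so}\qquad\int(h-h(r))^2w\le\frac CN\int(h')^2w.$$
Applying this to $\bar g$ on each ray, we get $\E[(\bar g(x)-\hat g(\arg x))^2]\le C\EE(g)$.\Cox

\textbf{Proof of Theorem \ref{mixing} (ii): }Suppose first that the initial profiles converge to some $\nu_\alpha$. Let $f_t$ be the density of the law of $X_t$ with respect to $\mu'_N$, and put $Y(t)=\mu'_N(f_t^2)$. Then $Y'=-2\EE(f_t)$, and $Y(0)=e^{o(N)}$ by \eqref{ldp}.

We bound $Y$ by Nash's argument, as in \cite{DS}. The Fourier coefficients of $\hat f_t$ have modulus at most one. So Lemma \ref{projection} gives
$$Y\le2n+C(1+N/n^2)\EE(f_t)\qquad\text{for every integer }n\ge1.$$
As long as $Y\ge4$, the choice $n=\lfloor Y/4\rfloor$ yields $\frac d{dt}\bigl(\log Y-\frac N{2Y^2}\bigr)\le-c$. Hence $Y(Nu')$ is bounded in $N$ for every $u'>0$.

Fix $0<u'<u''$. Since $Y'=-2\EE(f_t)$, there is $u_N\in[u',u'']$ such that $f=f_{Nu_N}$ satisfies $\EE(f)\le C/N$. Consider a subsequence along which $u_N\to u_*$. By Lemma \ref{projection}, $\hat f$ is bounded in the Sobolev space $H^1$ of the circle, and
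$$\mu'_N(|f-1|)=\int_0^{2\pi}|\hat f(\theta)-1|\frac{d\theta}{2\pi}+o(1).$$
For $\nu$ near $\GG'$, the measure $\kappa_\nu$ concentrates uniformly at $x(\nu)$, and $x(\nu_\theta)=re^{i\theta}$. So part (i) gives, for every $n\in\Z$,
$$\int_0^{2\pi}\hat f(\theta+Nu_N)e^{in\theta}\frac{d\theta}{2\pi}=e^{-inNu_N}E\bigl[\kappa_{X_{Nu_N}}(e^{in\arg x})\bigr]\to e^{in(\alpha+bu_*)-n^2Du_*/2}.$$
By the $H^1$ bound, $\hat f(\cdot+Nu_N)$ converges in $L^2$ to the density of $\alpha+bu_*+\sqrt DB_{u_*}$ modulo $2\pi$. Thus the total-variation distance at time $Nu_N$ tends to $d(u_*)$. This distance is non-increasing in time, and $d$ is continuous. Taking $[u',u'']$ just to the left and just to the right of $u$, we conclude that the distance at time $Nu$ tends to $d(u)$.

This gives the lower bound for the maximum. By compactness of $\GG'$, the convergence is uniform over initial profiles within $\eps_N$ of $\GG'$, for any sequence $\eps_N\to0$. By \eqref{stay} we can choose $\eps_N$ so that $\dist(X_{\sqrt N},\GG')\le\eps_N$ with probability tending to one, uniformly in the initial profile. The Markov property at time $\sqrt N$ bounds the upper limit of the maximum by $d(u')$ for every $u'<u$. Letting $u'\uparrow u$ completes the proof.\Cox

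\end{document}
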